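\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}
\title{Reachability in the Double Pouring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three vessels hold coprime positive amounts of water with sum $n$, and a pouring doubles the contents of one vessel at the expense of another. For all large odd $n$ we determine which distributions of the water can be obtained, and we show that each of them can be obtained with $O(\log n)$ pourings. This order of magnitude is optimal.
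\end{abstract}

\maketitle

\section{Introduction}
In 1971 the All-Soviet-Union mathematical competition contained a problem about three large vessels, each holding a positive integer amount of water. The only operation allowed is a \emph{pouring}
\[ \{x,y,z\} \longmapsto \{2x,\ y-x,\ z\}, \qquad x \le y, \]
and the task is to show that one of the vessels can be emptied. The problem returned in the 1993 Putnam competition and in Winkler's book \cite{Win04}, which contains a solution by Janson based on binary expansions. See \cite{JL25} for more on its history.

The process has since been studied quantitatively. Write $n=x+y+z$ and take logarithms to base 2. Frei, Rossmanith and Wehner (\cite{FRW21}) showed that $(\log n)^2$ pourings always suffice to empty a vessel and that $\log((n+1)/5)$ can be necessary. J\"ager and Lehtil\"a (\cite{JL25}) lowered the upper bound to $O(\log n\log\log n)$ when at least four vessels are available. The opposite task of evening out the contents is considered in the recent preprint \cite{FB26}, with a procedure that transfers two units at a time.

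Each of these works concerns one particular kind of target. In this article we consider the general reachability problem: which distributions can be obtained from a given one, and how many pourings are needed? If $n$ is odd there are two evident restrictions. The greatest common divisor of the contents never changes, so we may take it to be 1, and after a pouring some vessel holds an even amount. We prove in Theorem~\ref{t:main} that for large odd $n$ there are no other restrictions, and that every admissible target can be reached from every positive starting position with at most $C\log n$ pourings, where $C$ is an absolute constant. Logarithmic bounds for balancing and for emptying are special cases.

Our starting point is that two pourings perform one step of a subtractive Euclidean algorithm modulo $n$, followed by a multiplication by 2. This lets us follow a path in the Stern--Brocot tree (or in Conway's topograph \cite{Con97}), provided that we wait before each step until two residues have opposite signs. If the waiting times were bounded, the theorem would follow from the expansion of the congruence quotients of $\SL_2(\Z)$. They can be as long as $\log n$, however, and we have to show that the time lost can be made up. Going forward from the starting position, a long wait produces a nearly empty vessel, which we exploit by running Janson's procedure with random digits. Going backward from the target is harder, because the process can be trapped near a rational point at which no vessel is small. There we use the expansion theorem of Bourgain and Varj\'u \cite{BV12} for subgroups that may have infinite index.

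In Section 2 we set up the Euclidean algorithm and state the expansion theorem. In Section 3 we prove that sets of configurations grow exponentially, both forward and backward in time. Section 4 contains the main theorem and its consequences, and the last section lists what remains open.

\section{The pouring process}

\subsection{Coordinates}
In this section and the next, $n$ is odd and larger than a suitable absolute constant. Constants are absolute unless we say otherwise.

A \emph{configuration} is a multiset of three non-negative integers with sum $n$. We write $\bx\to_t\by$ if at most $t$ pourings turn $\bx$ into $\by$. Pouring into an empty vessel is allowed and changes nothing, so an empty vessel stays empty. The greatest common divisor of the entries divides $n$, hence is odd, and is therefore preserved by pourings.

Let $\cC$ be the set of configurations with greatest common divisor 1 that have an even entry. They have exactly two even entries, and $\cC$ is closed under pouring. Let $\cG\subseteq\cC$ consist of those with three positive entries. For $S\subseteq\cG$ put
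\begin{align*}
N_t^+(S)&=\{\by\in\cG \,:\, \bx\to_t\by \text{ for some } \bx\in S\},\\
N_t^-(S)&=\{\bx\in\cC \,:\, \bx\to_t\by \text{ for some } \by\in S\}.
\end{align*}
The second set is automatically contained in $\cG$. In the first, little is lost by leaving out the configurations with an empty vessel.

\begin{lemma}\label{l:discard}
If $M$ configurations can be reached from $S\subseteq\cG$ with at most $t$ pourings, then $|N_t^+(S)|\ge\max\{M/(t+1),\,M-n\}$.
\end{lemma}

\begin{proof}
At most $n$ configurations have a zero entry. Suppose that one of them is reached, and consider the last positive configuration on the way. The next pouring is between two equal entries, and all later non-trivial pourings are between the two remaining vessels. So the result is determined by an element of $N_t^+(S)$ and a number between 1 and $t$.
\end{proof}

We represent residues $h$ modulo $n$ by integers in $(-n/2,n/2)$ and write $\|h\|$ for the absolute value of the representative. Let
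\[ V=V_n=\{(f,g)\in(\Z/n\Z)^2 \,:\, \gcd(f,g,n)=1\}. \]
Then $|V|=n^2\prod_{p\mid n}(1-p^{-2})>n^2/2$. We regard the elements of $V$ as column vectors. The group $\SL_2(\Z)$ acts transitively on $V$, and multiplication by 2 is a permutation of $V$ that commutes with this action. For $v=(f,g)\in V$ let $a\le b$ be the numbers $\|f\|,\|g\|$ in increasing order, and define
\[ \Phi(v)=\{2a,\ 2b-2a,\ n-2b\}. \]
The map $\Phi:V\to\cC$ is onto and at most 16-to-1. It is unchanged if we swap the coordinates or change their signs. The even entries of $\Phi(v)$ are
\begin{equation}\label{q:even}
2\min\{\|f\|,\|g\|\} \quad\text{and}\quad 2\min\{\|f+g\|,\|f-g\|\}.
\end{equation}
Hence $\Phi(v)\in\cG$ if and only if $f$, $g$, $f+g$ and $f-g$ are all non-zero, in which case we call $v$ \emph{regular}. We call $v$ \emph{mixed} if the product of the representatives of $f$ and $g$ is at most 0. Finally, put
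\[ L(f,g)=(f,f+g),\qquad R(f,g)=(f+g,g),\qquad \Delta(f,g)=f-g. \]

\begin{lemma}\label{l:two}
\begin{itemize}
\item[(i)] Every configuration $\{x,y,z\}$ with greatest common divisor 1 satisfies $\{x,y,z\}\to_2\Phi(x,y)$.
\item[(ii)] For every $v\in V$ we have $\Phi(v)\to_2\Phi(2v)$. If $v$ is mixed, then also $\Phi(v)\to_2\Phi(2Lv)$ and $\Phi(v)\to_2\Phi(2Rv)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $x\le y$. One pouring gives $\{2x,y-x,z\}$. Now pour between the last two vessels, noting that $z-(y-x)=n-2y$. If $y<n/2$ the result is $\{2x,2y-2x,n-2y\}$. If $y>n/2$ it is $\{2x,2z,n-2x-2z\}$, and $\|y\|=x+z$. In both cases this is $\Phi(x,y)$.

(ii) Let $v=(f,g)$. Up to sign, the entries of $\Phi(v)$ are congruent to $2f$, $2g$ and $2(\|f\|-\|g\|)$. If $v$ is mixed, the last of these is $\pm2(f+g)$. Apply (i) to the appropriate pair of entries.
\end{proof}

\subsection{Following a word}
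To apply $L$ or $R$ we have to double until the vector is mixed. The next lemma describes when this takes long.

\begin{lemma}\label{l:wait}
If none of $v,2v,\ldots,2^{k-1}v$ is mixed, then $\|\Delta(v)\|\le 2^{-k}n$.
\end{lemma}

\begin{proof}
This is trivial for $k=0$. Let $f_j,g_j$ represent the coordinates of $2^jv$. For $j<k$ they are non-zero and have the same sign. For $j<k-1$ the number $f_{j+1}-2f_j\in\{-n,0,n\}$ is determined by the signs of $f_j$ and $f_{j+1}$, so it equals $g_{j+1}-2g_j$. Hence $2^{k-1}|f_0-g_0|=|f_{k-1}-g_{k-1}|<n/2$.
\end{proof}

A \emph{word} of length $\ell$ is a product $W=X_\ell\cdots X_1$ with $X_i\in\{L,R\}$. Different words give different matrices. When $W$ is understood we write $v_i=X_i\cdots X_1v$ for a vector $v$. We say that $v\in V$ \emph{passes $W$ in time $T$} if there are integers $0\le t_1<\cdots<t_\ell<T$ such that each $2^{t_i}v_{i-1}$ is mixed. In that case Lemma~\ref{l:two} gives
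\begin{equation}\label{q:pass}
\Phi(v)\to_{2T}\Phi(2^TWv).
\end{equation}

\begin{lemma}\label{l:slow}
Suppose that $v$ does not pass a word $W$ of length $\ell\le T$ in time $T$. Then there are integers $k_1,\ldots,k_\ell\ge0$ with sum $T-\ell$ such that, with $s_i=\sum_{j<i}(k_j+1)$,
\begin{equation}\label{q:slow}
\|\Delta(2^{s_i}v_{i-1})\|\le 2^{-k_i}n \qquad (1\le i\le\ell).
\end{equation}
Moreover, $\Phi(v)\to_{2T}\Phi(2^{s_i}v_{i-1})$ whenever $k_i>0$.
\end{lemma}

\begin{proof}
Choose $t_1,t_2,\ldots$ successively, each as small as possible, and let $k_i=t_i-t_{i-1}-1$ with $t_0=-1$. If some $t_i$ does not exist, put $k_i=\infty$ and stop. By assumption the sum of the $k_i$ exceeds $T-\ell$. At the first index where the partial sum exceeds $T-\ell$, lower $k_i$ so that it equals $T-\ell$, and set all later terms equal to 0. If now $k_i>0$, then $s_i=t_{i-1}+1$, and the two claims follow from Lemma~\ref{l:wait} and (\ref{q:pass}). If $k_i=0$, then (\ref{q:slow}) is trivial.
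\end{proof}

\subsection{Expansion}
Call a subgroup of $\SL_2(\Z)$ \emph{non-elementary} if it is not virtually cyclic. This is equivalent to being Zariski dense in $\SL_2$. We use the following known result. Part (i) is the strong approximation theorem. Part (ii) is due to Bourgain and Varj\'u, and for $\Lambda=\SL_2(\Z)$ it goes back to Selberg \cite{Sel65}.

\begin{theorem}[\cite{MVW84}, \cite{BV12}]\label{t:BV}
Let $\Sigma\subset\SL_2(\Z)$ be a finite symmetric set that generates a non-elementary group $\Lambda$, and let $\Lambda_n$ be the image of $\Lambda$ in $\SL_2(\Z/n\Z)$.
\begin{itemize}
\item[(i)] The index of $\Lambda_n$ in $\SL_2(\Z/n\Z)$ is bounded independently of $n$.
\item[(ii)] There is a $\kappa>0$ such that for all $n$ and all $A\subseteq\Lambda_n$ with $|A|\le|\Lambda_n|/2$ we have $\sum_{U\in\Sigma}|UA\setminus A|\ge\kappa|A|$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{l:expand}
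Let $U_1,\ldots,U_d$ generate a non-elementary group $\Lambda\subseteq\SL_2(\Z)$. There is an $\eta>0$, depending only on these matrices, such that
\[ |A\cup U_1A\cup\cdots\cup U_dA|\ge(1+\eta)|A| \]
for all $A\subseteq V$ with $|A|\le\eta|V|$. If $\Lambda=\SL_2(\Z)$, this holds whenever $|A|\le|V|/2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:BV}(i) every orbit of $\Lambda$ contains a fixed positive proportion of $V$, and there is only one orbit if $\Lambda=\SL_2(\Z)$. So for small $\eta$ the set $A$ contains at most half of each orbit. Pull back its intersection with each orbit to $\Lambda_n$, apply (ii) and add the results. This gives $\sum_U|UA\setminus A|\ge\kappa|A|$, where $U$ runs over the $U_i^{\pm1}$. Since $|U^{-1}A\setminus A|=|UA\setminus A|$, some $U_i$ satisfies $|U_iA\setminus A|\ge\kappa|A|/(2d)$.
\end{proof}

Let $\cW_m$ be the set of products of at most $m$ factors taken from $LR$, $LRL$ and $LRR$. There are at most $3^{m+1}$ such words. Their lengths are at most $3m$, and none contains three equal consecutive letters. The three factors generate $\SL_2(\Z)$ as a group. Iterating Lemma~\ref{l:expand} for them and for their inverses, we find an $\eta_0>0$ such that for all $A\subseteq V$,
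\begin{equation}\label{q:expand}
|\cW_mA|,\ |\cW_m^{-1}A|\ \ge\ \min\{(1+\eta_0)^m|A|,\ (|V|+1)/2\}.
\end{equation}

\section{Growth of reachable sets}

\subsection{Words along a progression}
We first show that long waits are rare for vectors that are spread along a line of the torus. For $v\in V$ we view $v/n$ as a point of $\R^2/\Z^2$, where distances are measured in the maximum norm.

\begin{lemma}\label{l:line}
Let $W$ be a word of length $\ell$, where $1\le\ell\le T$. Let $w\in\Z^2$ be such that the integers $\beta_i=|\Delta(w_{i-1})|$, $1\le i\le\ell$, satisfy
\[ 1\le\beta_i\le2^{\ell+2} \quad\text{and}\quad \beta_{i+1}\ge\beta_i/4. \]
Let $v(r)\in V$, $0\le r<N$, satisfy $v(r)/n=\xi+\theta_rw$ with $\xi\in\R^2/\Z^2$ and $\theta_r\in\R/\Z$. Assume that every arc of length $\lambda\ge2^{-T-\ell}$ contains $\theta_r$ for at most $6\lambda N$ values of $r$. Then the proportion of $r$ for which $v(r)$ does not pass $W$ in time $T$ is at most $6\binom{T}{\ell}16^\ell2^{-T}$.
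\end{lemma}

\begin{proof}
Fix one of the at most $\binom T\ell$ sequences $k_1,\ldots,k_\ell$ in Lemma~\ref{l: slow}\unskip. The $i$-th condition in (\ref{q:slow}) says that $\theta_r$, viewed as a point of $[0,1]$, lies in a member of a family $\mathcal I_i$ of intervals. Their centres are spaced $\pi_i=2^{-s_i}/\beta_i$ apart and their length is $\lambda_i=2^{1-k_i}\pi_i\le2\pi_i$. We have $\pi_1\le1$ and
\[ \pi_{i+1}=2^{-k_i-1}\frac{\beta_i}{\beta_{i+1}}\,\pi_i\le\lambda_i. \]
An interval of length $\lambda\ge\pi_i$ meets at most $\lambda/\pi_i+3\le4\lambda/\pi_i$ members of $\mathcal I_i$, and their total length is at most $8\cdot2^{-k_i}\lambda$. By induction, the points of $[0,1]$ satisfying all $\ell$ conditions are covered by members of $\mathcal I_\ell$ of total length at most
\[ 8^\ell2^{-(k_1+\cdots+k_\ell)}=16^\ell2^{-T}. \]
Since $s_\ell+k_\ell=T-1$, each of them has length $\lambda_\ell=2^{2-T}/\beta_\ell\ge2^{-T-\ell}$. The assumption on the $\theta_r$ now gives the bound.
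\end{proof}

Put $T_k=\lfloor k/2\rfloor$ and $m_k=\lfloor\varepsilon k\rfloor$. We fix $\varepsilon>0$ so small that for all large $k$,
\begin{equation}\label{q:eps}
6m_k\le T_k,\qquad T_k+3m_k\le k-4,\qquad 3^{m_k+1}\cdot6\binom{T_k}{3m_k}16^{3m_k}2^{-T_k}\le\frac12.
\end{equation}

We will produce progressions with Janson's procedure from \cite{Win04}. Suppose that we pour $j$ times into a vessel holding $a$, and let the binary digits of a number $0\le r<2^j$ decide which other vessel is used each time. If $y\ge ra$ and $z\ge(2^j-1-r)a$, all these pourings are allowed and give
\begin{equation}\label{q:janson}
\{a,y,z\}\to_j\{2^ja,\ y-ra,\ z-(2^j-1-r)a\}.
\end{equation}

\subsection{Forward growth}

\begin{lemma}\label{l:small}
There are constants $c_1>0$ and $k_0$ such that the following holds for $k\ge k_0$. If the smallest entry of every configuration in $S\subseteq\cG$ lies in $(2^{-k-1}n,2^{-k}n]$, then
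\[ |N^+_{4k}(S)|\ge\min\{2^{c_1k}|S|,\ n^2/100\}. \]
\end{lemma}

\begin{proof}
Take $\{a,y,z\}\in S$ with $a\le y\le z$. Pour from the third vessel into the second until the second holds at least $n/8$. This takes $j\le k$ pourings, possibly none, after which both hold at least $n/8$. Put $a'=2^{k-3}a\in(n/16,n/8]$. For $0\le r<2^{k-3}$ we can use (\ref{q:janson}) to reach a configuration $\{a',y',z'\}$ with $y'=2^jy-ra$. By Lemma~\ref{l:two} we then reach $\Phi(u)$, where
\[ u=(y',-z')=(y',y'+a')\in V. \]
As $\|\Delta(u)\|=a'>n/16$, Lemma~\ref{l:wait} shows that $u$ passes $L$ in time 4. So with at most $2k+7$ pourings in all we reach $\Phi(v(r))$, where
\[ v(r)=16\,(y',\,2y'+a'). \]

We apply Lemma~\ref{l:line} with $w=(1,2)$ and $\theta_r=-16ra/n$. The numbers $16ra/n$ lie in $[0,2)$, and their spacing is between $2^{3-k}$ and $2^{4-k}$. So the assumption on arcs holds for all $\lambda\ge2^{4-k}$. Let $W\in\cW_{m_k}$. The coordinates of the vectors $w_i$ are positive, non-decreasing in $i$ and at most $2^{i+1}$. They are within a factor 4 of each other, because $W$ has no three equal consecutive letters. Now $\beta_1=1$, and $\beta_{i+1}$ is a coordinate of $w_{i-1}$. This gives the assumptions on the $\beta_i$.

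By (\ref{q:eps}), for at least half of the values of $r$ the vector $v(r)$ passes every word of $\cW_{m_k}$ in time $T_k$. We can therefore fix $r$ and $j$ such that this happens for at least $|S|/(2k+2)$ members of $S$. For fixed $k$, $j$ and $r$ the vector $v(r)$ determines $a$ and $y$, so these vectors are distinct. By (\ref{q:pass}) and (\ref{q:expand}), at least
\[ \frac1{16}\min\Big\{\frac{(1+\eta_0)^{m_k}}{2k+2}|S|,\ \frac{n^2}4\Big\} \]
configurations can be reached from $S$ with $2k+7+2T_k\le4k$ pourings. Lemma~\ref{l:discard} completes the proof.
\end{proof}

\begin{prop}\label{p:forward}
There are constants $c,\delta>0$ such that for every non-empty $S\subseteq\cG$ there is an integer $1\le t\le c^{-1}\log n$ with
\[ |N_t^+(S)|\ge\min\{2^{ct}|S|,\ \delta n^2\}. \]
\end{prop}

\begin{proof}
Let $m$ be a large constant and put $T=3m(m^2+1)$. For each member of $S$ choose a vector $v=(f,g)$ that represents it under $\Phi$.

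We claim that, after replacing $g$ by $-g$ if necessary, $Wv$ is regular for every word $W$ of length at most $3m$. If
\[ \alpha f+\beta g=0=\alpha'f-\beta'g \quad\text{with}\quad 1\le\alpha,\beta,\alpha',\beta'\le2^{3m+1}, \]
then $\alpha\beta'+\alpha'\beta$ annihilates $f$ and $g$, and so is divisible by $n$. This is impossible for large $n$. Thus we may assume that there is no relation of the first kind. The four residues that decide whether $Wv$ is regular are, up to sign, among $f$, $g$, $f-g$ and the $\alpha f+\beta g$. This proves the claim.

Suppose first that at least half of the chosen vectors pass every word of $\cW_m$ in time $T$. Since $T$ is a polynomial in $m$, for large $m$ we get from (\ref{q:pass}), (\ref{q:expand}) and Lemma~\ref{l:discard} that
\[ |N^+_{2T}(S)|\ge\min\{2|S|,\ n^2/100\}. \]

Otherwise at least half of them fail to pass some word of $\cW_m$. For such a vector Lemma~\ref{l:slow} gives an index $i$ with $k_i\ge m^2$. The configuration $\Phi(2^{s_i}v_{i-1})$ belongs to $N^+_{2T}(S)$, and by (\ref{q:even}) it has an entry of size at most $2^{1-m^2}n$. There are at most $2^{3m+1}T$ possibilities for $s_i$ and $X_{i-1}\cdots X_1$, so we obtain at least $|S|/(64\cdot8^mT)$ different configurations in this way. Sort them by the interval $(2^{-k-1}n,2^{-k}n]$ containing their smallest entry. Here $m^2-1\le k\le\log n$, and for some $k$ the corresponding class contains a proportion at least $k^{-2}$ of them. If $m$ is large, Lemma~\ref{l:small} gives
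\[ |N^+_{2T+4k}(S)|\ge\min\Big\{\frac{2^{c_1k}|S|}{64\cdot8^mTk^2},\ \frac{n^2}{100}\Big\}\ge\min\Big\{2^{c_1k/2}|S|,\ \frac{n^2}{100}\Big\}. \]
As $m$ is a constant, both cases give the result for small enough $c$.
\end{proof}

\subsection{Backward growth}
In the backward direction the role of a small entry is played by an entry that is divisible by a high power of 2.

\begin{lemma}\label{l:veryeven}
There are constants $c_2>0$ and $k_0$ such that the following holds for $k\ge k_0$. If every configuration in $S\subseteq\cG$ has an entry that is divisible by $2^k$ but not by $2^{k+1}$, then
\[ |N^-_{4k}(S)|\ge\min\{2^{c_2k}|S|,\ n^2/100\}. \]
\end{lemma}

\begin{proof}
Put $K=k-1$ and write each member of $S$ as $\{2^ka,2y,z\}$ with $a$ and $z$ odd. For $0\le r<2^K$ let
\[ v(r)=(y+ra,\ -y-ra-a)\in V. \]
Then $\Phi(v(r))=\{2a,\ 2y+2ra,\ z+2(2^K-1-r)a\}$, and by (\ref{q:janson}) this configuration leads to $\{2^ka,2y,z\}$ in $K$ pourings.

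Choose an integer $j$ such that $2^K$ divides $jn+a$. Then $j$ is odd, and $(jn+a)/2^K$ represents the residue $2^{-K}a$. For $W=X_\ell\cdots X_1\in\cW_{m_k}$ consider the vectors $u(r)=2^{-K}W^{-1}v(r)\in V$. They satisfy $u(r)/n=\xi+\theta_rw$, where $\xi=u(0)/n$,
\[ w=W^{-1}(1,-1) \quad\text{and}\quad \theta_r=\frac{rj}{2^K}+\frac{ra}{2^Kn}. \]
Since $j$ is odd and $0\le ra<n$, each interval $[i2^{-K},(i+1)2^{-K})$ of $\R/\Z$ contains exactly one $\theta_r$. The vector $w_{i-1}=X_i^{-1}\cdots X_\ell^{-1}(1,-1)$ has a positive first and a negative second coordinate. So $\beta_i$ is the sum of the absolute values of these coordinates, which gives $1\le\beta_i\le2^{\ell+1}$ and $\beta_i\le2\beta_{i+1}$.

By Lemma~\ref{l:line} and (\ref{q:eps}), at least half of the values of $r$ have the property that $2^{-K}W^{-1}v(r)$ passes $W$ in time $T_k\le K$ for every $W\in\cW_{m_k}$. Fix an $r$ that has this property for at least half of $S$. The corresponding vectors $v(r)$ form a set $A$ with $|A|\ge|S|/2$, and by (\ref{q:pass}),
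\[ \Phi(2^{-K}\cW_{m_k}^{-1}A)\subseteq N^-_{3K}(S). \]
Now use (\ref{q:expand}).
\end{proof}

The next lemma treats configurations whose past under doubling stays close to a rational point for a long time.

\begin{lemma}\label{l:rational}
Let $q\ge1$ be odd and $p\in V_q$. There are $c_3,\delta_3>0$ and $H_0$, depending only on $q$, such that the following holds for $H\ge H_0$. Let $A\subseteq V$ be non-empty, let $x/n$ be within $2^{-2H}$ of $p/q$ for all $x\in A$, and suppose that $S=\Phi(2^HA)$ is contained in $\cG$. Then there is an integer $H\le t\le4(H+\log n)$ with
\[ |N_t^-(S)|\ge\min\{2^{c_3t}|A|,\ \delta_3n^2\}. \]
\end{lemma}

\begin{proof}
There are three cases. Note that $V_1$ and $V_3$ have no regular elements.

\smallskip
\noindent\emph{Case 1: $q\le5$ and $p$ is not regular.} Let $x\in A$ and let $h$ be one of the linear forms $f$, $g$, $f+g$, $f-g$. If $h(p)=0$ modulo $q$, then
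\[ \|h(2^Hx)\|=2^H\|h(x)\|\le2^{1-H}n. \]
Otherwise $\|h(2^Hx)\|\ge(\frac15-2^{1-H})n$. At least one of the forms vanishes on $p$, so by (\ref{q:even}) every member of $S$ has an entry divisible by $2^{H+1}$. Hence for some $H<k\le\log n$ at least $|S|/k^2\ge|A|/(16k^2)$ members of $S$ satisfy the assumption of Lemma~\ref{l:veryeven}. This gives the result with $t=4k$.

\smallskip
\noindent\emph{Case 2: $q\ge7$.} Call $s\in V_q$ \emph{free} if $\Delta(s)\ne0$. We make $V_q$ into a directed graph. For $X,Y\in\{L,R\}$ we draw an edge, labelled $XY$, from $s$ to $Y^{-1}X^{-1}s$ if both $X^{-1}s$ and $Y^{-1}X^{-1}s$ are free.

Every vertex $s=(f,g)$ has at least two outgoing edges. To see this, consider the relevant values of $\Delta$:
\[
\begin{array}{c|ccc}
X & \Delta(X^{-1}s) & \Delta(L^{-1}X^{-1}s) & \Delta(R^{-1}X^{-1}s)\\ \hline
L & 2f-g & 3f-g & 3f-2g\\
R & f-2g & 2f-3g & f-3g
\end{array}
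\]
Two linear forms can both vanish at $s$ only if $q$ divides their determinant. The first form of either row has determinants $\pm3,\pm4,\pm5$ with the forms of the other row. So if it vanishes, the other row provides two edges. If neither of the first forms vanishes, then each row provides an edge, because its last two forms have determinant $\pm3$.

Follow a path from $p$ into a strongly connected component from which no edge leaves. We arrive at a vertex $s=W_0^{-1}p$, where $W_0$ is the product of the labels. There are two closed paths at $s$ that begin with different edges, and by repeating them we can give them the same length. Their labels are different words $U_1,U_2$ of equal length. These generate a free semigroup, and hence a non-elementary group.

Let $W=W_0W'$, where $W'$ is a product of $U_1$'s and $U_2$'s, and suppose that $W$ has length $\ell\le H/(\log q+3)$. We claim that for $x\in A$ the vector $u=W^{-1}x$ passes $W$ in time $H$. Indeed, by construction each $u_{i-1}/n$ is within $2^{\ell-2H}$ of $s'/q$ for a free $s'\in V_q$. As $q$ is odd, for $0\le j<H$ and large $H$ we get
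\[ \|\Delta(2^ju_{i-1})\|\ge\Big(\frac1q-2^{\ell+1-H}\Big)n\ge\frac n{2q}. \]
If the claim were false, Lemma~\ref{l:slow} would give an index with $k_i\ge H/\ell-1\ge\log q+2$, contradicting this bound.

Hence $\Phi(W'^{-1}W_0^{-1}A)\subseteq N^-_{2H}(S)$ for all products $W'$ of at most $\varepsilon_qH$ factors, where $\varepsilon_q>0$ depends only on $q$. Iterating Lemma~\ref{l:expand} for $U_1^{-1},U_2^{-1}$ gives the result with $t=2H$.

\smallskip
\noindent\emph{Case 3: $q=5$ and $p$ is regular.} After swapping coordinates and changing signs, which does not affect $S$, we may assume that $p=(1,2)$. In this case we work with single pourings. Call $y\in V$ \emph{close} if $y/n$ is within $1/100$ of $p/5$. If $a,b$ are the least positive representatives of its coordinates, put $\Psi(y)=\{a,b,n-a-b\}$. The map $\Psi$ is at most 2-to-1. The matrices
\[ Q=\begin{pmatrix}-1&1\\-1&-1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\-1&-1\end{pmatrix} \]
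fix $p$ modulo 5. As long as the vectors involved are close, we have $\Psi(By)=\Psi(y)$, and pouring from $b$ into $a$ turns $\Psi(y)$ into $\Psi(Qy)$.

Let $F=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, $U_1=F^{12}$ and $U_2=QF^{12}Q^{-1}$. Since $F^{12}\equiv I$ modulo 2 and $2Q^{-1}$ is integral, $U_1$ and $U_2$ lie in $\SL_2(\Z)$. The matrix $U_1$ is hyperbolic with perpendicular eigenlines, and $Q$ is a multiple of a rotation through an odd multiple of $\pi/4$. So $U_1$ and $U_2$ have no common eigenline, and they generate a non-elementary group. From $Q^2B=2F$ and $Q^8=16I$ we get
\begin{equation}\label{q:golden}
2^{16}U_1=Q^8(Q^2B)^{12},\qquad 2^{16}U_2=Q(Q^2B)^{12}Q^7.
\end{equation}
As $2^{16}\equiv1$ modulo 5, both $U_i$ fix $p$.

Let $x\in A$, let $W$ be a product of $j\le\varepsilon_5H$ of the $U_i$, and put $y=W^{-1}x$. Each of the matrices $U_i^{-1}$, $Q$, $B$ multiplies the distance to $p/5$ by a bounded factor. So if $\varepsilon_5>0$ is small and $H$ is large, then $16j+4\le H$, and every image of $y$ under a product of at most $44j+8$ factors $Q$ and $B$ is close. By (\ref{q:golden}) and Lemma~\ref{l:two},
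\[ \Psi(16y)\to_{32j}\Psi(2^{16j+4}x)\to_2\Phi(2^{16j+4}x)\to_{2(H-16j-4)}\Phi(2^Hx). \]
The configuration $\Psi(16y)$ arises from $\Psi(y)$ by eight pourings, so it has an even entry and belongs to $N^-_{2H}(S)$. Again Lemma~\ref{l:expand} for $U_1^{-1},U_2^{-1}$ gives the result with $t=2H$.
\end{proof}

\begin{prop}\label{p:backward}
There are constants $c,\delta>0$ such that for every non-empty $S\subseteq\cG$ there is an integer $1\le t\le c^{-1}\log n$ with
\[ |N_t^-(S)|\ge\min\{2^{ct}|S|,\ \delta n^2\}. \]
\end{prop}

\begin{proof}
Fix $m\ge1$ with $(1+\eta_0)^m\ge768m$, and put $j=\lceil\log(3m)\rceil$ and $\ell=j+3m$. Let $H\ge2\ell+1$ be a large constant and let $K=4H$.

A \emph{node} of level $i\ge0$ is a matrix $\gamma=X_i^{-1}\cdots X_1^{-1}E$, where $X_1,\ldots,X_i\in\{L,R\}$ and $E=\mathrm{diag}(1,\pm1)$. For $i\ge1$ its parent is $X_i\gamma$, so the nodes form two binary trees. The linear form $\Delta\circ\gamma$ equals $\alpha f\mp\beta g$ with coprime $1\le\alpha,\beta\le2^i$. The sign determines $E$, and the subtractive Euclidean algorithm for $(\alpha,\beta)$ recovers $X_1,\ldots,X_i$. Hence different nodes give linearly independent forms.

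For each member of $S$ choose a vector $v$ that represents it. Call a node $\gamma$ of level $i\ge1$ \emph{open} for $v$ if $2^{s-iK}\gamma v$ is mixed for some $0\le s<K$, and \emph{closed} otherwise. The two nodes of level 0 count as open. If $\gamma$ has level at most $\ell$ and is open together with all its ancestors, then Lemma~\ref{l:two} gives
\begin{equation}\label{q:open}
\Phi(2^{-\ell K}\gamma v)\to_{2\ell K}\Phi(v).
\end{equation}

Suppose first that at least half of the chosen vectors have at most one closed node on each of the levels $1,\ldots,\ell$. For such a vector, induction shows that at least $2^i+1$ nodes of level $i$ are open together with their ancestors. For $i=j$ this is more than $3m$, while the next $3m$ levels contain at most $3m$ closed nodes. So one of these nodes, say $\gamma_0$, has no closed descendant up to level $\ell$. There are $2^{j+1}\le12m$ nodes of level $j$, so the same $\gamma_0$ works for a set $A$ of at least $|S|/(24m)$ vectors. By (\ref{q:open}) the set $\Phi(2^{-\ell K}\cW_m^{-1}\gamma_0A)$ is contained in $N^-_{2\ell K}(S)$, and (\ref{q:expand}) gives
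\[ |N^-_{2\ell K}(S)|\ge\min\{2|S|,\ n^2/64\}. \]

Otherwise at least half of the chosen vectors $v$ have two closed nodes on some level $1\le i\le\ell$. By Lemma~\ref{l:wait}, two independent integer forms with coefficients of size at most $2^\ell$ then take values within $2^{-K}$ of an integer at the point $(2^{-iK}v)/n$. By Cramer's rule this point is within $2^{\ell+1-K}$ of a rational point with denominator at most $2^{2\ell+1}$. Put $x=2^{H-iK}v$. Multiplication by $2^H$ removes the even part of the denominator, so $x/n$ is within $2^{\ell+1-3H}\le2^{-2H}$ of a point $p/q$ with $q\le2^{2\ell+1}$ odd and $p\in V_q$. Repeated doubling shows that $\Phi(2^Hx)\in N^-_{2\ell K}(S)$.

The number of possible triples $(i,q,p)$ depends only on $\ell$. Thus we obtain a set $A$ of vectors $x$ as in Lemma~\ref{l:rational} with $|A|\ge|S|/D$, where $D$ does not depend on $H$. Take $c_3$, $\delta_3$ and $H_0$ valid for all odd $q\le2^{2\ell+1}$, and choose $H\ge H_0$ with $2^{c_3H/2}\ge D$. The lemma gives an integer $H\le t\le4(H+\log n)$ such that
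\[ |N^-_{2\ell K+t}(S)|\ge\min\{2^{c_3t/2}|S|,\ \delta_3n^2\}. \]
Since $\ell$ and $K$ are constants, both cases give the result.
\end{proof}

\section{The reachable configurations}

\subsection{Odd totals}
It remains to connect two large sets.

\begin{lemma}\label{l:middle}
For every $\delta>0$ there is a $T$ such that for all sufficiently large odd $n$ the following holds. If $S,S'\subseteq\cG$ both have at least $\delta n^2$ elements, then $\bx\to_{2T}\by$ for some $\bx\in S$ and $\by\in S'$.
\end{lemma}

\begin{proof}
Choose $m\ge1$ with $(1+\eta_0)^m\delta\ge2$. For $T\ge6m$ let $Z$ be the set of $v\in V$ that fail to pass some word of $\cW_{2m}$ in time $T$. By Lemma~\ref{l:slow} each $v\in Z$ satisfies $\|\Delta(2^sWv)\|\le2^{1-T/(6m)}n$ for some $0\le s<T$ and some word $W$ of length at most $6m$. As $2^sW$ permutes $V$,
\[ |Z|\le2^{6m+1}T\big(2^{2-T/(6m)}n^2+n\big). \]
We can therefore fix $T$ such that $|Z|\le\delta n^2/2$ for all large $n$.

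Put $A=\Phi^{-1}(S)\setminus Z$ and $A'=2^{-T}\Phi^{-1}(S')$. By (\ref{q:expand}) the sets $\cW_mA$ and $\cW_m^{-1}A'$ each contain more than half of $V$, so they intersect. Hence there are $v\in A$ and $W\in\cW_{2m}$ with $\Phi(2^TWv)\in S'$. Since $v\notin Z$, the lemma follows from (\ref{q:pass}).
\end{proof}

\begin{theorem}\label{t:main}
There are absolute constants $C$ and $n_0$ with the following property. Let $n\ge n_0$ be odd, and let $\bx$ be a configuration with sum $n$, positive entries and greatest common divisor 1. A configuration $\by\ne\bx$ with sum $n$ can be reached from $\bx$ if and only if it has greatest common divisor 1 and an even entry. In that case it can be reached with at most $C\log n$ pourings.
\end{theorem}

\begin{proof}
The conditions on $\by$ are clearly necessary, so let $\by\in\cC$. The entries of $\bx$ are not all equal, and a pouring between two different ones gives an element of $\cG$. We may thus assume that $\bx\in\cG$.

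Suppose first that $\by\in\cG$. Take $c$ and $\delta$ for which Propositions~\ref{p:forward} and \ref{p:backward} both hold. Starting from $S_0=\{\bx\}$, define $S_{i+1}=N^+_{t_i}(S_i)$ with $t_i$ given by Proposition~\ref{p:forward}. As long as $|S_i|<\delta n^2$ we have
\[ 2^{c(t_0+\cdots+t_{i-1})}\le|S_i|\le n^2. \]
Since each $t_i\le c^{-1}\log n$, there is a $t\le3c^{-1}\log n$ with $|N_t^+(\{\bx\})|\ge\delta n^2$. In the same way Proposition~\ref{p:backward} gives a $t'\le3c^{-1}\log n$ with $|N^-_{t'}(\{\by\})|\ge\delta n^2$. By Lemma~\ref{l:middle} we get from $\bx$ to $\by$ with at most $t+2T+t'$ pourings.

Now let $\by=\{0,e,n-e\}$ with $e$ even. Then $e>0$ and $\gcd(e,n)=1$. If $4$ divides $e$, then $\by$ arises by one pouring from $\{e/2,e/2,n-e\}\in\cG$. If not, it arises by one pouring from $\{0,e',n-e'\}$, where $e'=n-e/2$ is even and
\[ 3e'-2n=-\tfrac12(3e-2n). \]
The integer $3e-2n$ is non-zero, because $n>3$ is coprime to $e$, and its absolute value is less than $2n$. So the second alternative occurs at most $\log(2n)$ times in a row. Hence $\by$ can be reached from an element of $\cG$ with at most $\log n+2$ pourings, and the first part applies.
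\end{proof}

The order of magnitude in Theorem~\ref{t:main} cannot be improved, for any starting position.

\begin{prop}
Let $n$ be odd and let $\bx$ be a configuration with sum $n$. The proportion of $\by\in\cC$ that can be reached from $\bx$ with at most $1.26\log n$ pourings tends to 0 as $n\to\infty$, uniformly in $\bx$.
\end{prop}

\begin{proof}
Every configuration has at most three successors, so fewer than $3^{t+1}$ configurations can be reached with at most $t$ pourings. On the other hand $|\cC|\ge|V|/16>n^2/32$, and $1.26\log3<2$.
\end{proof}

In particular, for large odd $n$ the directed graph of pourings on $\cG$ is strongly connected and has diameter $\Theta(\log n)$.

\subsection{Some consequences}
We first consider balancing.

\begin{cor}
In the setting of Theorem~\ref{t:main}, at most $C\log n$ pourings suffice to make the three contents differ by at most 1 if $3\nmid n$, and by at most 2 if $3\mid n$. Smaller differences cannot be achieved.
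\end{cor}

\begin{proof}
According as $n=6j+1$, $6j+3$ or $6j+5$, take the target $\{2j,2j,2j+1\}$, $\{2j,2j+1,2j+2\}$ or $\{2j+1,2j+2,2j+2\}$. A smaller difference would force the three entries to be equal, and their greatest common divisor would then exceed 1.
\end{proof}

For even totals we obtain all admissible targets whose entries are divisible by the full power of 2 in the total.

\begin{cor}\label{c:even}
Let $n=2^sn'$ with $n'\ge n_0$ odd, and let $\bx$ be a configuration with sum $n$, positive entries and greatest common divisor 1. If $\by$ has sum $n'$, greatest common divisor 1 and an even entry, then $2^s\by$ can be reached from $\bx$ with at most $2s+C\log n'$ pourings.
\end{cor}

\begin{proof}
Let $s\ge1$. Then $\bx$ has two odd entries $a,b$ and one even entry $e$. If $a=b$, pour between $a$ and $e$. The odd entries become $|e-a|$ and $b$, and these are different because $\bx\ne\{1,1,2\}$. A pouring between the two odd entries now makes all entries even and positive. Their greatest common divisor is a power of 2, since its odd part is preserved. Divide by it and repeat until the total is $n'$, then apply Theorem~\ref{t:main}.
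\end{proof}

The original problem is covered as well. Divide a positive configuration by its greatest common divisor, and write the new total as $2^sn'$ with $n'$ odd. If $n'\ge n_0$, take $\by=\{0,1,n'-1\}$ in Corollary~\ref{c:even}. If $n'<n_0$, at most $s$ pourings between odd entries, each followed by division by the common factor, either empty a vessel or reduce the total to $n'$. The bound from \cite{FRW21} is then a constant. So $O(\log n)$ pourings empty a vessel for every total $n$.

\section{Remaining questions}
We have not computed the constants $C$ and $n_0$, which depend on the expansion constants in Theorem~\ref{t:BV}. We do not know whether the description of the reachable configurations is correct for all odd $n\ge5$. Our proof also does not give an efficient way to find the pourings. Can a sequence of length $O(\log n)$ between two given configurations be found in time polynomial in $\log n$?

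For even $n$ the reachability problem is only partly solved by Corollary~\ref{c:even}. If the target has greatest common divisor 1, then we may never pour between the two odd vessels. The moves of Lemma~\ref{l:two} make all entries even, so they are not available, and a different idea is needed.

Finally, one can choose the pair of vessels at random at each step. It would be interesting to know whether this process, conditioned on not emptying a vessel, approaches equilibrium on $\cG$ in $O(\log n)$ steps. A related random system occurs in geometry. The map $(x,y,z)\mapsto(2x,2y-2x,x-y+z)$ from the proof of Lemma~\ref{l:two} is inverse to one of the maps that describe the subdivision of a triangle by its angle bisectors. Butler and Graham (\cite{BG10}) ask for a description of the limiting distribution of shapes under repeated subdivision.

\end{document}
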